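\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bwname}{\textsc{Bandwidth}}
\newcommand{\wbwname}{\textsc{Weighted Bandwidth}}
\newcommand{\distname}{\textsc{Distortion}}

\title{Weighted Bandwidth and Ordered Constraints\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that the existence of $2^{O(n)}$-time algorithms for \bwname{} is a special case of a general fact about constraints on linearly ordered domains.
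Take $n$ variables with $N$ values each, and any set of clauses of the form $(x_u\le a)\vee(x_v\ge a')$, where either inequality may be reversed.
We count the solutions, with arbitrary weights on the values, in $2^{O(n)}N^{O(1)}$ time.
Earlier techniques give $n^{O(n)}N^{O(1)}$, and the new bound is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$.
For \wbwname{}, where every edge has its own bound on the length, we give a direct algorithm that works in $O^*(8^n)$ time and polynomial space. We know of no earlier $2^{O(n)}$-time algorithm for this problem.
As consequences we obtain single-exponential algorithms for bottleneck quadratic assignment with a Robinson matrix, for scheduling unit jobs with time lags, for counting antichains in posets of small width, and for counting minimum cuts of small size.
\end{abstract}

\section{Introduction}\label{s:intro}

The \bwname{} problem has a special place among the vertex ordering problems studied in exact algorithms.
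Dynamic programming over subsets does not apply to it directly, because a prefix of an ordering interacts with the rest through its order and not only through its vertex set.
Nevertheless it can be solved in $2^{O(n)}$ rather than $n!$ steps. We ask how far this phenomenon extends.

Let $G=(V,E)$ be an $n$-vertex graph. We call a bijection $\pi:V\to\{1,\ldots,n\}$ an \emph{ordering}, and $|\pi(u)-\pi(v)|$ the \emph{length} of an edge $uv$.
In \wbwname{} every edge $e$ comes with an integer $b(e)$, and the question is whether some ordering gives every edge $e$ length at most $b(e)$.
\bwname{} is the case of equal bounds.
The weighted problem is the decision version of bottleneck quadratic assignment \cite{steinberg} on a line. It also contains the problem of mapping an arbitrary $n$-point metric space onto $\{1,\ldots,n\}$ with the least expansion.

An \emph{ordered formula} $\Phi$ has variables $x_v$, $v\in V$, each with a finite linearly ordered domain $D_v$.
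A \emph{literal} is a condition $x_v\in I$, where $I$ is an initial or a final segment of $D_v$, possibly empty or full.
A \emph{clause} is a disjunction of two literals, and $\Phi$ is a conjunction of clauses.
For weights $w_v$ on $D_v$, taken from a commutative ring, we put
$$Z(\Phi,w)=\sum_{x\text{ satisfies }\Phi}\ \prod_{v\in V}w_v(x_v).$$
Clauses can express $x_v\le f(x_u)$ and $x_v\ge f(x_u)$ for every increasing or decreasing function $f$, and $f$ may be different in every constraint.
Finding one solution is a 2-SAT problem. Computing $Z$ is \#P-hard, and it is what one needs in order to add global conditions, such as all values being distinct.

Feige and Kilian \cite{feige} solved \bwname{} in $O^*(10^n)$ time.
Cygan and Pilipczuk lowered this to $O^*(5^n)$ \cite{cp08} and then to $O(4.383^n)$ \cite{cp10,cp12} using exponential space, and to $O(9.363^n)$ using polynomial space \cite{cp12}; see \cite{cln} for a recent account.
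Fomin, Lokshtanov and Saurabh \cite{fls} carried the approach over to \distname{}, the problem of embedding an unweighted graph into the line with the least distortion.
All these algorithms cut the line into segments whose length is tied to one common bound.
In \cite{cp08}, for example, once every vertex has a segment of length $b+1$, the constraints only compare positions modulo $b+1$.
This argument has no counterpart when the bounds differ, and we are not aware of any earlier $2^{O(n)}$-time algorithm for \wbwname{}.

For ordered formulas, the closest result we know is the integration procedure of Chan \cite{chan}, designed for Klee's measure problem in a fixed dimension.
It eliminates the variables one by one. Every elimination multiplies the number of terms by a polynomial in $n$, which gives time $n^{O(n)}N^{O(1)}$ for domains of size $N$.
For orderings, where $N=n$, this is no better than exhaustive search.
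A special case that has been studied on its own is counting minimum $(s,t)$-cuts of size $p$. There the dependence on $p$ was lowered from $2^{O(p^2)}$ \cite{bmrt} to $2^{O(p\log p)}$ \cite{bbrt}.

We note that recent preprints announce a refutation of the Exponential Time Hypothesis (see \cite{eth} and the discussion in \cite{molter}).
The reported running time is $2^{O(m/\sqrt{\log m})}$ for $m$ Boolean variables \cite[Theorem 2.2]{kkn}, which is not $2^{O(n)}$ for the $m=\Theta(n\log n)$ bits that describe an ordering.
We use neither these algorithms nor the hypothesis.

In this paper we prove that $Z(\Phi,w)$ can be computed in $2^{O(n)}N^{O(1)}$ time for every ordered formula (Theorem \ref{thm:main}), and that the exponent cannot be made sublinear unless $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem \ref{thm:lower}).
It follows that one can find a solution with pairwise distinct values in single-exponential time (Theorem \ref{thm:distinct}).
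So the reason why \bwname{} is single-exponential is that its constraints are monotone; their periodic structure is not needed.
The theorem also gives the bound $2^{O(p)}$ for counting minimum cuts.
For \wbwname{} we have a simpler algorithm that works in $O^*(8^n)$ time and polynomial space (Theorem \ref{thm:wbw}), which is below the polynomial-space bound of \cite{cp12} for equal bounds.
We do not improve the exponential-space bound for \bwname{} itself. Our method also does not cover \distname{} for general metrics, since lower bounds on $|\pi(u)-\pi(v)|$ are not clauses.

In Section \ref{s:trees} we combine two known facts about polytopes to write a system of difference constraints as a signed sum of at most $4^n$ trees.
Section \ref{s:wbw} applies this to \wbwname{} and to its cyclic version.
Section \ref{s:ordered} contains the main new argument: an ordered formula is a linear combination of $2^{O(n)}$ ordered formulas with half as many variables. The proof uses the lattice structure of stable matchings.
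Section \ref{s:app} derives the applications.

Throughout, $n=|V|$, the number $N$ bounds the sizes of the domains, and $O^*$ hides factors polynomial in the input size.
All algorithms are deterministic. Statements carrying the mark $\clubsuit$ are proved in Appendix \ref{a:proofs}.

\section{Tight trees}\label{s:trees}

In this section we treat constraints of the form $x_v-x_u\le b(u,v)$.
Let $V_0=V\cup\{0\}$. An \emph{arc} is an ordered pair of distinct elements of $V_0$. We extend every $x\in\R^V$ by $x_0=0$.

\begin{definition}
A \emph{difference system} assigns an integer $b(u,v)$ to every arc. A vector $x\in\Z^V$ is its \emph{solution} if $x_v-x_u\le b(u,v)$ for all arcs $(u,v)$.
\end{definition}

The values will come from a finite set, so an unwanted constraint can be switched off by making its bound large.
Number the arcs $1,2,\ldots$, and for the $i$-th arc put $b'(u,v)=b(u,v)+2^{-i}$. Let
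$$Q=\{x\in\R^V:\ x_v-x_u\le b'(u,v)\text{ for all arcs }(u,v)\}.$$
The set $Q$ is bounded, and its integer points are exactly the solutions.
An arc is \emph{tight} at $x$ if its inequality holds with equality.

\begin{lemma}\label{lem:simple}
If $Q$ is nonempty, then it is a simple $n$-dimensional polytope. The arcs tight at a vertex $p$ of $Q$ form, when directions are ignored, a spanning tree $T_p$ of $V_0$.
\end{lemma}

\begin{proof}
Suppose that the arcs tight at some point contain a cycle, where we ignore directions and count two opposite arcs as a cycle.
Then a signed sum of the numbers $b'(u,v)$ along this cycle is zero.
This is impossible, since a nonempty signed sum of distinct powers $2^{-i}$, $i\ge1$, is not an integer.
So at every point of $Q$ the tight arcs form a forest, and their normal vectors are linearly independent.
Hence $Q$ has full dimension and exactly $n$ arcs are tight at each vertex.
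\end{proof}

The next bound, and the use of degree sequences to prove it, are known from the study of root polytopes and Lipschitz polytopes \cite{postnikov,gp}. We include a proof because the same idea returns in Section \ref{s:ordered}.

\begin{lemma}\label{lem:vertices}
The polytope $Q$ has at most $\binom{2n}{n}\le 4^n$ vertices.
\end{lemma}

\begin{proof}
Let $p\ne p'$ be vertices, and let $U$ be the set of those $v\in V_0$ that maximize $p_v-p'_v$. It is a nonempty proper subset of $V_0$.
If $(u,v)\in T_p$, then $p_v-p_u\ge p'_v-p'_u$, so no arc of $T_p$ leaves $U$.
In the same way, no arc of $T_{p'}$ enters $U$.

Now count the arcs whose head is in $U$. In $T_p$ these are all the arcs that touch $U$, and there are at least $|U|$ of them.
In $T_{p'}$ these are the arcs inside $U$, and there are at most $|U|-1$ of them.
Thus different vertices have trees with different sequences of in-degrees.
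There are $\binom{2n}{n}$ sequences of $n+1$ nonnegative integers with sum $n$.
\end{proof}

We use the following decomposition, in which $\mathbf 1_X$ is the indicator function of $X$.

\begin{theorem}[Lawrence \cite{lawrence}, Varchenko \cite{varchenko}]\label{thm:lv}
Let $Q\subseteq\R^n$ be a simple $n$-dimensional polytope, and let $\xi$ be a linear function that is not constant on any edge.
For a vertex $p$, let $g_1,\ldots,g_n$ be the directions of the edges leaving $p$, and let $k(p)$ be the number of $i$ with $\xi(g_i)<0$.
Let $C_p$ consist of the points $p+\sum_i\alpha_ig_i$ such that $\alpha_i\ge0$ when $\xi(g_i)>0$, and $\alpha_i<0$ when $\xi(g_i)<0$.
Then $\mathbf 1_Q=\sum_p(-1)^{k(p)}\mathbf 1_{C_p}$.
\end{theorem}

\begin{theorem}\label{thm:diff}
Given a difference system, a finite set $P\subseteq\Z$ and weights $w_v:P\to\Z$, the sum of $\prod_v w_v(x_v)$ over all solutions $x\in P^V$ can be computed in $O^*(4^n)$ time and polynomial space.
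\end{theorem}

\begin{proof}
If $Q$ is empty, the sum is zero. Otherwise we apply Theorem \ref{thm:lv} with $\xi(x)=\sum_vx_v$.
Fix a vertex $p$, root $T_p$ at $0$, and let $v^*$ be the parent of $v\in V$. The numbers
$$\zeta_v=(x_v-x_{v^*})-(p_v-p_{v^*}),\qquad v\in V,$$
form a coordinate system with origin $p$. Near $p$, the polytope is given by $\zeta_v\le0$ for the arcs $(v^*,v)$ of $T_p$ and by $\zeta_v\ge0$ for the arcs $(v,v^*)$.
Increasing $\zeta_v$ alone increases the coordinates of $x$ in the subtree of $v$ and keeps the others, so it increases $\xi$.
Hence $\xi$ is not constant on any edge, and $k(p)$ is the number of arcs of $T_p$ directed away from the root.
Moreover, $p_v-p_{v^*}$ is not an integer, so an integer point lies in $C_p$ if and only if all $\zeta_v$ are positive.

The total weight of $C_p\cap P^V$ is computed in polynomial time from the leaves to the root. Put
$$F_v(a)=w_v(a)\prod_{u\text{ child of }v}\ \ \sum_{a'\in P,\ a'-a>p_u-p_v}F_u(a').$$
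With $w_0(0)=1$, the total weight is $F_0(0)$.
It remains to add these numbers with the signs $(-1)^{k(p)}$.
Reverse search \cite{af} lists the vertices of a polytope in polynomial space and in polynomial amortized time per vertex, provided that exactly $n$ inequalities are tight at each of them.
Lemmas \ref{lem:simple} and \ref{lem:vertices} finish the proof.
\end{proof}

\section{Poly-space algorithm for \wbwname}\label{s:wbw}

To pass from arbitrary maps to bijections we use inclusion--exclusion, as is standard for permanents and subgraphs \cite{ryser,afs}.

\begin{theorem}\label{thm:wbw}
Given a difference system, a set $P$ of $n$ integers and lists $L_v\subseteq P$, one can count the solutions $x$ that are bijections from $V$ to $P$ and satisfy $x_v\in L_v$ for all $v$, in $O^*(8^n)$ time and polynomial space.
In particular, \wbwname{} can be solved within these bounds.
\end{theorem}

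\begin{proof}
For $Y\subseteq P$, let $Z_Y$ be the number of solutions with $x_v\in L_v\cap Y$ for all $v$. It is computed by Theorem \ref{thm:diff}.
A map from $V$ to $P$ is a bijection if and only if it misses no element of $P$, so the answer is $\sum_Y(-1)^{n-|Y|}Z_Y$.
For \wbwname{} take $P=L_v=\{1,\ldots,n\}$ and $b(u,v)=b(v,u)=b(uv)$ for the edges $uv$.
An ordering can be recovered by shrinking the lists one at a time.
\end{proof}

In the cyclic version of the problem, the length of an edge $uv$ is $\min(|\pi(u)-\pi(v)|,\,n-|\pi(u)-\pi(v)|)$.
It never exceeds $n/2$. We can handle all bounds that stay away from this value.

\begin{corollary}\label{cor:cyclic}
Let $k\ge3$ be an integer. Cyclic \wbwname{} with all bounds at most $(\frac12-\frac1k)n$ can be solved in $O^*((8k)^n)$ time and polynomial space.
\end{corollary}

\begin{proof}
Use the positions $0,\ldots,n-1$. For every vertex guess which of the $k$ intervals $[in/k,(i+1)n/k)$ contains it, and take this interval as its list.
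An edge $uv$ with bound $b$ requires that $x_v-x_u\in[jn-b,jn+b]$ for some $j\in\{-1,0,1\}$.
These three intervals are at distance at least $n-2b\ge2n/k$ from each other, whereas two values of $x_v-x_u$ allowed by the lists differ by less than $2n/k$.
So at most one $j$ is possible. If none is, we drop the guess; otherwise the edge gives two difference constraints. Now apply Theorem \ref{thm:wbw}.
\end{proof}

\section{Algorithm for ordered formulas}\label{s:ordered}

For general ordered formulas there is no polytope. The analogues of its vertices, which we call corners, can be far too many to list.
We group them by degree sequences, as in Lemma \ref{lem:vertices}. We then show that every group is the solution set of an ordered formula in which at most half of the variables determine all the others.

\subsection{Preliminaries}

The negation of a literal is a literal. A literal also remains a literal when we reverse the order of its domain or delete some values from it.
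We need two standard consequences of the connection with 2-SAT.

\begin{lemma}[$\clubsuit$]\label{lem:2sat}
In polynomial time one can find a solution of an ordered formula $\Phi$ or report that there is none.
If $\Phi$ has a solution and $R\subseteq V$, one can compute in polynomial time an ordered formula with variables $x_r$, $r\in R$, on the same domains, whose solutions are exactly the restrictions to $R$ of the solutions of $\Phi$.
\end{lemma}

Our other tool comes from two-sided matching.

\begin{definition}
A \emph{market} has a finite set of \emph{buyers} and a nonempty finite set of \emph{sellers}.
\begin{enumerate}
\item Each seller $s$ has a nonempty finite linearly ordered set of \emph{levels} and an integer \emph{quota} $q_s\ge0$. The quotas sum to the number of buyers.
\item Each buyer has a nonempty finite linearly ordered list of \emph{offers}. Every offer belongs to one seller, and it is \emph{open} on a final segment (possibly empty) of the levels of that seller.
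\end{enumerate}
Let $c$ be a vector that gives a level $c_s$ to every seller. A buyer $v$ \emph{takes} the first open offer on its list, denoted $z_v(c)$, and takes nothing if no offer is open.
The vector $c$ is \emph{clearing} if, for every $s$, exactly $q_s$ buyers take an offer of $s$.
\end{definition}

\begin{lemma}\label{lem:market}
In every market the following hold.
\begin{enumerate}
\item If $c$ and $c'$ are clearing and $c_s=c'_s$, then the same offers of $s$ are taken at $c$ and at $c'$.
\item One can compute in polynomial time an ordered formula, with variables $c_s$ for the sellers and $z_v$ for the buyers, whose solutions are exactly the pairs $(c,z(c))$ with $c$ clearing.
\end{enumerate}
\end{lemma}

This is a version of the classical lattice theory of stable matchings \cite{gs,gi}, written in terms of cutoffs as in \cite{al}. A full proof is given in Appendix \ref{a:market}.

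\subsection{Corners}

We first bring $\Phi$ to a normal form. Clauses that mention only one variable are removed by deleting the values they forbid; if a domain becomes empty, then $Z=0$.
Among clauses that have the same first literal, and whose second literals are on the same variable and of the same kind (initial or final), we keep only the strongest.
This leaves at most $4(N+1)$ clauses on each pair of variables. We rename the values so that $D_v=\{1,\ldots,|D_v|\}$.

We now describe each clause by what it forbids. The negation of a literal on $x_v$ can be written as $\eps\cdot(x_v-t)>0$, where $\eps\in\{-1,+1\}$ and $t$ is not an integer.
So a clause has two \emph{ends} $h$ and $\bar h$, and each end $h$ has a variable $v(h)$, a \emph{direction} $\eps(h)$ and a \emph{threshold} $t(h)$. Here $v(h)\ne v(\bar h)$.
A threshold can be moved freely between two consecutive integers, so we make all thresholds at the same variable distinct.
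Let $T_v$ consist of the thresholds of the ends at $v$, together with $\infty$. Then $|T_v|\le8nN$.

For $y\in(\R\cup\{\infty\})^V$, an end $h$ is \emph{active} if $\eps(h)(y_{v(h)}-t(h))>0$, and \emph{selected} if $y_{v(h)}=t(h)$.
An assignment of values from the domains satisfies $\Phi$ if and only if no clause has both ends active.

\begin{definition}\label{def:corner}
A vector $y\in\prod_vT_v$ is a \emph{corner} if:
\begin{enumerate}
\item no clause has both ends active;
\item whenever an end $h$ is selected, $\bar h$ is active or selected.
\end{enumerate}
We denote by $m(y)$ the number of clauses with both ends selected.
\end{definition}

Define weights on $T_v$ by
$$\omega_v(\infty)=\sum_{a\in D_v}w_v(a),\qquad\omega_v(t(h))=\eps(h)\sum_{a\in D_v,\ a<t(h)}w_v(a).$$

\begin{lemma}\label{lem:corners}
$\displaystyle Z(\Phi,w)=\sum_{y\text{ corner}}(-1)^{m(y)}\prod_v\omega_v(y_v)$.
\end{lemma}

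\begin{proof}
Let $A_h(x)$ be $1$ if $h$ is active at $x$ and $0$ otherwise, and let $g=\prod_{\{h,\bar h\}}(1-A_hA_{\bar h})$, with one factor for each clause.
For a finite $t\in T_v$, let $\partial_{v,t}$ be the operator that takes the value of a function for $x_v$ just below $t$ and subtracts its value for $x_v$ just above $t$.
Let $\partial_{v,\infty}$ substitute $x_v=\infty$.
As a function of $x_v$, $g$ changes only at thresholds. So for an integer $a$ we have the telescoping sum $g|_{x_v=a}=\sum_{t\in T_v,\,t>a}\partial_{v,t}\,g$.
We apply this to all variables and write $\partial_y=\prod_v\partial_{v,y_v}$. This gives
$$Z(\Phi,w)=\sum_{y\in\prod_vT_v}(\partial_yg)\prod_v\ \sum_{a\in D_v,\ a<y_v}w_v(a).$$
Every threshold at $v$ belongs to only one end. Hence $\partial_{v,y_v}$ takes a difference in at most one factor of $g$, and substitutes $x_v=y_v$ in all the others.
Since $\partial_{v(h),t(h)}A_h=-\eps(h)$, the factor of a clause $\{h,\bar h\}$ turns into
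$$\begin{cases}
1-A_h(y)A_{\bar h}(y)&\text{if neither end is selected,}\\
\eps(h)A_{\bar h}(y)&\text{if only $h$ is selected,}\\
-\eps(h)\eps(\bar h)&\text{if both ends are selected.}
\end{cases}$$
The product of these numbers is zero unless $y$ is a corner. For a corner it equals $(-1)^{m(y)}$ times the product of the directions of the selected ends.
\end{proof}

\subsection{Signatures}

A \emph{side} is a pair $(u,\eps)\in V\times\{-1,+1\}$, and the side of an end $h$ is $(v(h),\eps(h))$.
Let $y$ be a corner. A variable $v$ is \emph{free} if $y_v=\infty$. Otherwise exactly one end $h$ at $v$ is selected. In this case we say that:
\begin{itemize}
\item the \emph{direction} of $v$ is $\eps(h)$;
\item $v$ is \emph{paired} if $\bar h$ is selected, and \emph{single} if it is not;
\item $v$ is a \emph{child} of its \emph{parent} $v(\bar h)$, and it is \emph{attached} to the side of $\bar h$.
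\end{itemize}

\begin{definition}
A \emph{signature} $\sigma$ declares each variable to be free, paired or single, and gives a direction to each variable that is not free.
It also gives an integer $q_s\ge0$ to each side $s$, and these integers sum to the number of variables that are not free.
We denote by $S_\sigma$ the set of corners that agree with these declarations and have exactly $q_s$ variables attached to every side $s$.
\end{definition}

The sets $S_\sigma$ partition the corners. There are at most $5^n\binom{3n}{n}\le34^n$ signatures.

\begin{lemma}\label{lem:class}
Let $\sigma$ be a signature.
\begin{enumerate}
\item One can compute in polynomial time an ordered formula $\Phi_\sigma$, with domains contained in the sets $T_v$, whose solution set is $S_\sigma$.
\item If $y,y'\in S_\sigma$ and $y_u=y'_u$, then $u$ has the same children in $y$ and $y'$, and $y_v=y'_v$ for each child $v$.
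\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_v=\{\infty\}$ if $\sigma$ declares $v$ free. Otherwise let $Y_v$ be the set of thresholds of those ends at $v$ whose direction is the one $\sigma$ gives to $v$.
Then $S_\sigma\subseteq\prod_vY_v$, and we may assume that all $Y_v$ are nonempty.
For $y\in\prod_vY_v$, call an end $h$ \emph{on} if it is active, or if it is selected and $\sigma$ declares $v(h)$ paired.
This condition depends only on $y_{v(h)}$, and it is preserved when $\eps(h)y_{v(h)}$ grows.

We build a market. The sellers are the sides, with quotas $q_s$. The levels of $(u,\eps)$ are the values $y_u\in Y_u$, ordered by increasing $\eps y_u$.
The buyers are the variables not declared free.
The offers of a buyer $v$ are the ends $h$ at $v$ with $t(h)\in Y_v$, ordered by increasing $\eps(h)t(h)$.
The offer $h$ belongs to the side of $\bar h$, and it is open at the levels at which $\bar h$ is on.
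For $y\in\prod_vY_v$, let $c(y)$ give the level $y_u$ to both sides of each variable $u$.

We claim that $y\in S_\sigma$ if and only if:
\begin{enumerate}
\item[(a)] $c(y)$ is clearing, and every buyer takes its selected end;
\item[(b)] no clause has one end on and the other end active.
\end{enumerate}

Let $y\in S_\sigma$. Then an end is on if and only if it is active or both ends of its clause are selected. So (b) follows from the first condition of Definition \ref{def:corner}.
Let $h$ be the selected end of a buyer $v$. By the second condition $\bar h$ is on, so the offer $h$ is open.
Every earlier offer $h'$ of $v$ is an active end, so by (b) it is not open. Hence $v$ takes $h$.
The buyers that take offers of a side $s$ are thus the variables attached to $s$, and (a) follows.

Conversely, assume (a) and (b). Active ends are on, so no clause has both ends active. By (a),
\begin{equation}\label{eq:on}
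\text{if $h$ is selected, then $\bar h$ is on.}
\end{equation}
So $y$ is a corner. Let $h$ be the selected end of a buyer $v$.
If $\sigma$ declares $v$ paired, then $h$ is on. By (b) the end $\bar h$ is not active, so by \eqref{eq:on} it is selected, and $v$ is indeed paired.
If $\sigma$ declares $v$ single, then $h$ is not on. By \eqref{eq:on} applied to $\bar h$, the end $\bar h$ is not selected, and $v$ is indeed single.
The free variables and the directions are correct by the choice of $Y_v$, and the numbers $q_s$ are correct by (a). This proves the claim.

To obtain $\Phi_\sigma$, take the formula from Lemma \ref{lem:market}. Substitute $y_u$ for the levels of both sides of each $u$, and $y_v$ for the offer taken by each buyer $v$, identifying offers with their thresholds.
Levels and offers are ordered as the corresponding set $Y_u$ or in reverse, so literals become literals. The resulting formula expresses (a).
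Being on and being active are literals, so (b) is a set of clauses, which we add.

The second statement is the first part of Lemma \ref{lem:market}, applied to $c(y)$, $c(y')$ and both sides of $u$.
\end{proof}

\subsection{The $2^{O(n)}N^{O(1)}$-time algorithm}

In this subsection an operation in the ring of weights counts as one step.

\begin{lemma}\label{lem:halve}
Let $\Phi$ be an ordered formula with $n\ge1$ variables and weights $w$.
In $68^n(nN)^{O(1)}$ time and $(nN)^{O(1)}$ space one can generate at most $68^n$ triples $(\kappa,\Psi,W)$ such that
$$Z(\Phi,w)=\sum_{(\kappa,\Psi,W)}\kappa\cdot Z(\Psi,W).$$
Here $\kappa$ is an element of the ring, and $\Psi$ is an ordered formula with weights $W$, at most $n/2$ variables, and domains of size at most $8nN$.
\end{lemma}

\begin{proof}
Let $y$ be a corner. Draw an arc from every variable that is not free to its parent.
Every weakly connected component of this digraph contains either one free variable or one cycle.
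On each cycle call the first variable, in some fixed order of $V$, a \emph{root}.
No variable is its own parent, so there are at most $n/2$ roots.
Let $B_y(u)$ be the set of variables from which $u$ can be reached, including $u$ itself. The sets $B_y(u)$, for $u$ free or a root, partition $V$.

Fix a signature $\sigma$. By the second part of Lemma \ref{lem:class} and induction on the distance to $u$,
\begin{equation}\label{eq:rigid}
\text{if $y,y'\in S_\sigma$ and $y_u=y'_u$, then $B_y(u)=B_{y'}(u)$ and $y,y'$ agree on this set.}
\end{equation}
A cycle through $u$ lies inside $B_y(u)$, and the parent of a variable is determined by its value.
So for $y\in S_\sigma$ the value $y_u$ determines whether $u$ is a root. It also determines the product
$$W_u(y_u)=\prod_{v\in B_y(u)}\omega_v(y_v).$$
For every $u$ and every value $t$ we use Lemma \ref{lem:2sat} to look for a solution of $\Phi_\sigma$ with $y_u=t$.
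If there is none, we delete $t$ from the domain of $u$. Otherwise we read off $W_u(t)$ and whether $t$ makes $u$ a root.

Now fix $R\subseteq V$ with $|R|\le n/2$, and let $S_{\sigma,R}$ be the set of corners in $S_\sigma$ whose set of roots is $R$.
For $u\in R$ delete the values that do not make $u$ a root, and for $u\notin R$ delete those that do.
This turns $\Phi_\sigma$ into an ordered formula with solution set $S_{\sigma,R}$. If that set is empty, we skip the pair $(\sigma,R)$.
Otherwise Lemma \ref{lem:2sat} gives a formula $\Psi$ whose solutions are the vectors $y|_R$ for $y\in S_{\sigma,R}$.

All these corners have the same free variables, with the same value $\infty$. So by \eqref{eq:rigid} the map $y\mapsto y|_R$ is injective on $S_{\sigma,R}$.
The number $m(y)$ is half the number of paired variables, so it depends only on $\sigma$. Hence for $y\in S_{\sigma,R}$,
$$(-1)^{m(y)}\prod_{v\in V}\omega_v(y_v)=\kappa\prod_{r\in R}W_r(y_r),\qquad\text{where }\ \kappa=(-1)^{m(y)}\prod_{u\text{ free}}W_u(\infty)$$
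does not depend on $y$.
The corners in $S_{\sigma,R}$ therefore contribute $\kappa\cdot Z(\Psi,W)$ to the sum in Lemma \ref{lem:corners}.
There are at most $34^n\cdot2^n$ pairs $(\sigma,R)$, and each is processed in polynomial time.
\end{proof}

\begin{theorem}\label{thm:main}
For an ordered formula $\Phi$ with $n$ variables and domains of size at most $N$, and for weights $w$ in a commutative ring, $Z(\Phi,w)$ can be computed in $2^{O(n)}N^{O(1)}$ time and $n^{O(\log n)}N^{O(1)}$ space.
For integer weights the same bounds hold for bit complexity, up to a factor polynomial in the length of the weights.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:halve} recursively. Only satisfiable formulas are generated, so one with no variables has $Z=1$.
At depth $i$ there are at most $n/2^i$ variables. Hence the depth is at most $\log_2n+1$, and at every depth there are at most
$68^{n+n/2+n/4+\ldots}\le68^{2n}$ calls.
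At depth $i$ the domains have size at most $(8n)^iN\le n^{O(\log n)}N$. This gives the bounds on time and space.

A new weight or coefficient is, up to sign, a product of at most $n$ sums of old weights.
So if the input weights are integers of $L$ bits, all numbers that occur have $n^{O(\log n)}(L+\log N)$ bits.
\end{proof}

We have not tried to optimize the base of the exponent. Up to this constant the bound is tight.

\begin{theorem}[$\clubsuit$]\label{thm:lower}
Let $\gamma$ be a computable, nondecreasing and unbounded function with positive integer values.
If $Z(\Phi,w)$ can be computed in $2^{n/\gamma(n)}(nN)^{O(1)}$ time for weights in $\{-1,0,1\}$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

\section{Algorithms for layouts, schedules and cuts}\label{s:app}

We first add the condition that all values are distinct, by inclusion--exclusion and color coding \cite{ayz}.

\begin{theorem}\label{thm:distinct}
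Let $\Phi$ be an ordered formula whose domains are subsets of a common $N$-element set $P$, each with its own order.
In $2^{O(n)}N^{O(1)}$ time one can decide whether $\Phi$ has a solution with pairwise distinct values.
If $N=n$, such solutions can be counted in $2^{O(n)}$ time.
\end{theorem}

\begin{proof}
Let $f:P\to\{1,\ldots,n\}$. For $Y\subseteq\{1,\ldots,n\}$, Theorem \ref{thm:main} with weights $0$ and $1$ gives the number $Z_Y$ of solutions with $f(x_v)\in Y$ for all $v$.
Then $\sum_Y(-1)^{n-|Y|}Z_Y$ counts the solutions in which all $f(x_v)$ are distinct.
For $N=n$ take a bijection $f$.
In general, one can construct in $2^{O(n)}N^{O(1)}$ time a family of $2^{O(n)}\log N$ functions $f$ such that every $n$-element subset of $P$ is mapped injectively by one of them \cite{nss}. We try them all.
\end{proof}

A symmetric $N\times N$ matrix $M$ is a \emph{Robinson matrix} if $M_{ij}\le M_{i'j'}$ whenever $i'\le i\le j\le j'$.
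Examples are the distance matrices of point sets on a line and, in a suitable order, those of ultrametrics and of proper interval graphs.

\begin{corollary}\label{cor:layouts}
The following problems can be solved in $2^{O(n)}N^{O(1)}$ time.
\begin{enumerate}
\item (Bottleneck quadratic assignment.) Given an $N\times N$ Robinson matrix $M$ and arbitrary bounds $b(u,v)$, decide whether there is an injection $\pi:V\to\{1,\ldots,N\}$ with $M_{\pi(u)\pi(v)}\le b(u,v)$ for all $u\ne v$.
\item (Scheduling with time lags.) Given $n$ unit jobs, a number of identical machines, and a set of allowed starting times in $\{1,\ldots,N\}$ for each job, decide whether there is a schedule whose starting times $\tau_v$ satisfy given constraints $\tau_v-\tau_u\le b(u,v)$. The bounds may be negative.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first problem, for all $i\le j$ with $M_{ij}>b(u,v)$ we add the clauses $(x_u>i)\vee(x_v<j)$ and $(x_v>i)\vee(x_u<j)$.
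By the Robinson property they forbid exactly the pairs of positions that violate the bound.
In the second problem we may assume that there are at most $n$ machines. The values are pairs of a time and a machine, ordered by time first, and the clauses say that $\tau_u\le a$ implies $\tau_v\le a+b(u,v)$.
In both cases we apply Theorem \ref{thm:distinct}.
\end{proof}

Finally, we give three direct applications of Theorem \ref{thm:main}.

\begin{corollary}[$\clubsuit$]\label{cor:count}
The following objects can be counted within the stated time.
\begin{enumerate}
\item The antichains of a poset of width $k$, in $O^*(2^{O(k)})$ time.
\item The minimum $(s,t)$-cuts of a directed or undirected graph, in $O^*(2^{O(p)})$ time, where $p$ is their size.
\item The points of $\{1,\ldots,N\}^n$ that satisfy a system of linear inequalities with two variables each, in $O^*(2^{O(n)}N^{O(1)})$ time.
\end{enumerate}
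\end{corollary}

\begin{thebibliography}{99}
\small

\bibitem{ayz} N. Alon, R. Yuster, U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.

\bibitem{afs} O. Amini, F. V. Fomin, S. Saurabh. Counting subgraphs via homomorphisms. \emph{SIAM J. Discrete Math.} 26, 2012.

\bibitem{af} D. Avis, K. Fukuda. A pivoting algorithm for convex hulls and vertex enumeration of arrangements and polyhedra. \emph{Discrete Comput. Geom.} 8, 1992.

\bibitem{al} E. M. Azevedo, J. D. Leshno. A supply and demand framework for two-sided matching markets. \emph{J. Political Economy} 124, 2016.

\bibitem{bbrt} P. Berg\'e, W. Bouaziz, A. Rimmel, J. Tomasik. On the parameterized complexity of counting small-sized minimum $(S,T)$-cuts. \emph{SIAM J. Discrete Math.} 37, 2023.

\bibitem{bmrt} P. Berg\'e, B. Mouscadet, A. Rimmel, J. Tomasik. Fixed-parameter tractability of counting small minimum $(S,T)$-cuts. WG 2019; arXiv:1907.02353.

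\bibitem{cj} L. Cai, D. Juedes. On the existence of subexponential parameterized algorithms. \emph{J. Comput. Syst. Sci.} 67, 2003.

\bibitem{chan} T. M. Chan. Klee's measure problem made easy. FOCS 2013.

\bibitem{cln} M. Chudnovsky, D. Lokshtanov, E. Nevo. Forbidden subgraphs of graphs with low bandwidth. arXiv:2609.01949, 2026.

\bibitem{cp08} M. Cygan, M. Pilipczuk. Faster exact bandwidth. WG 2008.

\bibitem{cp10} M. Cygan, M. Pilipczuk. Exact and approximate bandwidth. \emph{Theor. Comput. Sci.} 411, 2010.

\bibitem{cp12} M. Cygan, M. Pilipczuk. Bandwidth and distortion revisited. \emph{Discrete Appl. Math.} 160, 2012; arXiv:1004.5012.

\bibitem{feige} U. Feige. Coping with the NP-hardness of the graph bandwidth problem. SWAT 2000.

\bibitem{fls} F. V. Fomin, D. Lokshtanov, S. Saurabh. An exact algorithm for minimum distortion embedding. \emph{Theor. Comput. Sci.} 412, 2011.

\bibitem{gs} D. Gale, L. S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69, 1962.

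\bibitem{gp} J. Gordon, F. Petrov. Combinatorics of the Lipschitz polytope. arXiv:1608.06848, 2016.

\bibitem{gi} D. Gusfield, R. W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem{kkn} T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{lawrence} J. Lawrence. Polytope volume computation. \emph{Math. Comp.} 57, 1991.

\bibitem{molter} H. Molter. Running-time lower bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$. arXiv:2611.26080, 2026.

\bibitem{nss} M. Naor, L. J. Schulman, A. Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.

\bibitem{eth} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem{pq} J.-C. Picard, M. Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Math. Programming Study} 13, 1980.

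\bibitem{postnikov} A. Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009.

\bibitem{ryser} H. J. Ryser. \emph{Combinatorial Mathematics}. Mathematical Association of America, 1963.

\bibitem{steinberg} L. Steinberg. The backboard wiring problem: a placement algorithm. \emph{SIAM Review} 3, 1961.

\bibitem{varchenko} A. N. Varchenko. Combinatorics and topology of the disposition of affine hyperplanes in real space. \emph{Funct. Anal. Appl.} 21, 1987.

\end{thebibliography}

\appendix

\section{Description of the clearing vectors}\label{a:market}

In this section we prove Lemma \ref{lem:market}. Vectors of levels are compared coordinatewise, and $d_s(c)$ denotes the number of buyers that take an offer of $s$ at $c$.
Raising levels only opens offers. This has two consequences for $c\le c'$.
\begin{enumerate}
\item[(M1)] A buyer $v$ that takes an offer at $c$ also takes one at $c'$, and $z_v(c')\le z_v(c)$ in the order of its list.
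\item[(M2)] If $c_s=c'_s$, then every offer of $s$ taken at $c'$ is also taken at $c$. In particular, $d_s(c)\ge d_s(c')$.
\end{enumerate}
For (M2), note that the offer is still open at $c$, and the earlier offers of its buyer are still closed.

\begin{lemma}\label{lem:least}
Let $\ell$ be a vector of levels. If some clearing vector is at least $\ell$, then there is a least such vector. If some clearing vector is at most $\ell$, then there is a greatest such vector.
In both cases one can find this vector, or report that it does not exist, in polynomial time.
\end{lemma}

\begin{proof}
For the first statement start from $c=\ell$. As long as $d_s(c)<q_s$ for some $s$, raise $c_s$ by one level, and fail if this is impossible.
Let $c^*\ge\ell$ be clearing. If $c\le c^*$ and $d_s(c)<q_s=d_s(c^*)$, then $c_s<c^*_s$ by (M2).
So the procedure does not fail, and $c\le c^*$ holds throughout.
When the procedure stops, $d_s(c)\ge q_s$ for all $s$. The quotas sum to the number of buyers, so $c$ is clearing.

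For the second statement start from $c=\ell$, and lower $c_s$ by one level as long as $d_s(c)>q_s$ for some $s$.
Let $c^*\le\ell$ be clearing. By (M2) again, the procedure does not fail, and $c\ge c^*$ holds throughout.
When it stops, $d_s(c)\le q_s$ for all $s$, and by (M1) every buyer takes an offer. So $c$ is clearing.

If no suitable $c^*$ exists, the procedure fails or stops at a vector that is not clearing, and we can detect this.
\end{proof}

\begin{corollary}\label{cor:lattice}
The coordinatewise minimum and maximum of two clearing vectors are clearing.
\end{corollary}

\begin{proof}
Let $\ell=\min(c,c')$. The least clearing vector that is at least $\ell$ is at most $c$ and at most $c'$, so it equals $\ell$. The maximum is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:market}]
For the first part, the vector $c''=\min(c,c')$ is clearing and $c''_s=c_s=c'_s$.
By (M2), the offers of $s$ taken at $c$ are among those taken at $c''$. Both sets have $q_s$ elements, so they are equal. The same holds for $c'$.

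For the second part, let $s$ be a seller and $t$ one of its levels.
Let $\lambda(s,t)$ be the least clearing vector whose $s$-coordinate is at least $t$, and let $\mu(s,t)$ be the greatest clearing vector whose $s$-coordinate is at most $t$. We compute them by Lemma \ref{lem:least}.
If $\lambda(s,t)$ does not exist, we add the clause $c_s<t$. Otherwise, for all sellers $s'$ and all buyers $v$, we add
$$c_s\ge t\ \Rightarrow\ c_{s'}\ge\lambda(s,t)_{s'}\qquad\text{and}\qquad c_s\ge t\ \Rightarrow\ z_v\le z_v(\lambda(s,t)).$$
If $\mu(s,t)$ exists, then for all buyers $v$ we add
$$c_s\le t\ \Rightarrow\ z_v\ge z_v(\mu(s,t)).$$
By the definitions and (M1), every pair $(c,z(c))$ with $c$ clearing satisfies these clauses.

Conversely, let $(c,z)$ satisfy them. For every $s$ the vector $\lambda(s,c_s)$ exists, is at most $c$, and has $s$-coordinate $c_s$.
So $c$ is the maximum of these vectors, and it is clearing by Corollary \ref{cor:lattice}.
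Take a buyer $v$, and let $s$ be the seller of $z_v(c)$.
The clearing vectors $\lambda(s,c_s)$ and $\mu(s,c_s)$ both have $s$-coordinate $c_s$. By the first part, $v$ takes the offer $z_v(c)$ at both of them.
The clauses now give $z_v(c)\le z_v\le z_v(c)$.
\end{proof}

\section{Omitted proofs}\label{a:proofs}

\begin{proof}[Proof of Lemma \ref{lem:2sat}]
We may assume that no domain is empty.
For every $v$ and every $a\in D_v$ other than the least value, introduce a Boolean variable meaning $x_v\ge a$, and add the implications between consecutive ones.
Every literal of $\Phi$ is such a variable, its negation, or a constant. We obtain a 2-CNF formula whose satisfying assignments correspond bijectively to the solutions of $\Phi$, which proves the first statement.

For the second, eliminate one by one the Boolean variables that belong to $V\setminus R$. To eliminate a variable, add all resolvents on it and delete the clauses that contain it.
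This replaces the set of satisfying assignments by its projection. Resolvents again have at most two literals, so the number of distinct clauses stays polynomial.
The remaining clauses translate back to clauses on the variables $x_r$, $r\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We reduce from \textsc{Clique} and let the number of variables grow logarithmically with the graph, as in \cite{cj,molter}.
Let $G$ have $M$ vertices and at least one edge, and let $k\ge2$ be the size of the clique. Name the vertices by strings of $l=\lceil\log_2M\rceil$ bits.
Introduce $kl$ variables with domain $\{0,1\}$, which are meant to spell the names of $k$ vertices.
For each pair $i<j$ introduce a variable $x_{ij}$ with domain $\{1,\ldots,L\}$, whose values enumerate the $L$ ordered pairs of adjacent vertices. All these variables have weight $1$.

We want the pair $x_{ij}$ to consist of the $i$-th and the $j$-th spelled vertex.
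This amounts to $4l$ conditions of the form ``$\beta=a$ implies $g(x_{ij})=a$'', where $\beta$ is a bit variable, $a\in\{0,1\}$, and $g$ returns one bit of one of the two names.
For each such condition add a variable $u$ with domain $\{0,\ldots,L\}$, clauses expressing $u\le x_{ij}$, and the clause $(\beta=a)\vee(u\le0)$.
Put $\chi(0)=1$. For $r\ge1$ put $\chi(r)=1$ if $g(r)=a$, and $\chi(r)=0$ otherwise.
Give $u$ the weights $w_u(0)=1$ and $w_u(r)=\chi(r)-\chi(r-1)$ for $r\ge1$.
The sum of $w_u$ over the allowed values of $u$ is $1$ if $\beta\ne a$, and $\chi(x_{ij})$ if $\beta=a$. So it is the indicator of the condition.

Therefore $Z$ equals $k!$ times the number of $k$-cliques. We have $N\le M^2$ and $n=kl+\binom k2(1+4l)\le3k^2l$.
If $\gamma(n)\ge k^2$, then $2^{n/\gamma(n)}\le2^{3l}\le(2M)^3$. Otherwise $n$ is bounded by a computable function of $k$.
In both cases the assumed algorithm decides \textsc{Clique} in FPT time.
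\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Antichains correspond bijectively to down-sets. Partition the poset into $k$ chains, which can be done in polynomial time, and let $x_i$ be the number of elements of the $i$-th chain in the down-set.
If the $a$-th element of chain $i$ lies below the $a'$-th element of chain $j$, add the clause $x_j\ge a'\Rightarrow x_i\ge a$. The solutions are exactly the down-sets.

For cuts it suffices to treat directed graphs, since an undirected edge can be replaced by two opposite arcs. Assume $p\ge1$.
We use the residual graph, as in \cite{pq}. Find $p$ arc-disjoint simple $s$--$t$ paths $P_1,\ldots,P_p$, and let $G'$ arise from the graph by reversing their arcs.
A minimum cut consists of one arc of each path. Let $x_i$ range over the arcs of $P_i$, in their order along the path.
We claim that $F=\{x_1,\ldots,x_p\}$ is a cut if and only if $G'$ has no path from the tail of an arc of $F$ to the head of an arc of $F$.

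If $F$ is a cut, let $X$ be the set of vertices reachable from $s$ after deleting $F$. Each $P_i$ stays in $X$ before the arc $x_i$ and outside $X$ after it.
So no arc of $G'$ leaves $X$, while $X$ contains all the tails and none of the heads.
Conversely, suppose that there is no such path, and let $X$ be the set reachable in $G'$ from the tails.
By following reversed arcs we see that $X$ contains the part of each $P_i$ before $x_i$ and no vertex after it. No arc outside the paths leaves $X$. So $F$ is the set of arcs leaving $X$, and it is a cut.

If the tail of an arc $e$ of $P_i$ reaches the head of an arc $e'$ of $P_j$ in $G'$, then this remains true for every later $e$ and every earlier $e'$.
So the claimed condition is the conjunction of the clauses $(x_i<e)\vee(x_j>e')$ over all such $e$ and $e'$.

Finally, an inequality $\alpha x_u+\beta x_v\le\delta$ is the conjunction, over $a\in\{1,\ldots,N\}$, of the clauses $\alpha x_u\ge\alpha a\Rightarrow\beta x_v\le\delta-\alpha a$.
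In all three cases we apply Theorem \ref{thm:main} with unit weights.
\end{proof}

\end{document}
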